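\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bE}{{\bf E}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\eop}{\ \hfill$\square$\par\medskip}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of Sub-Gaussian Confidence Bounds\\
for Robust Stochastic Mirror Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Juditsky, Nazin, Nemirovsky and Tsybakov showed that mirror descent with
truncated gradients obeys sub-Gaussian confidence bounds as soon as the noise
has a bounded second moment. We give a short proof of their theorem in its full
generality. It uses one potential, one pointwise inequality for the exponential
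of its increment, and Markov's inequality. Neither the bias nor the variance of
the truncated gradient is estimated, and no martingale concentration inequality
is invoked.
\end{abstract}

\noindent\textit{Keywords}: mirror descent, gradient truncation, heavy tails,
composite optimization, confidence bounds.

\section{Introduction}

We are concerned with the convex composite problem
\begin{equation}\label{prob}
F_*=\min_{x\in X}F(x),\qquad F(x)=\phi(x)+\psi(x),
\end{equation}
on a convex compact set $X$ in a finite-dimensional normed space
$(E,\|\cdot\|)$. The term $\psi$ is known. The smooth term $\phi$ is accessible
through stochastic gradients $G(x,\omega)$ such that
\begin{equation}\label{oracle}
\bE\{G(x,\omega)\}=\nabla\phi(x),\qquad
\bE\{\|G(x,\omega)-\nabla\phi(x)\|_*^2\}\le\sigma^2,\qquad x\in X,
\end{equation}
where $\sigma>0$ and $\|\cdot\|_*$ is the dual norm. The main result of
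Juditsky, Nazin, Nemirovsky and Tsybakov \cite[Theorem~1]{JNNT} concerns their
Robust Stochastic Mirror Descent (RSMD). It states that, with probability at
least $1-2e^{-\tau}$, the error after $N$ steps is of order $\sqrt{\tau/N}$,
as it would be for light-tailed noise \cite{NJLS}. The bound also covers a
larger quantity, a linearized gap maximized over $X$. Our purpose is to prove
this theorem more simply.

The proof in \cite{JNNT} has four stages. A mirror descent inequality is derived
first. The maximum over $X$ is then handled by an auxiliary mirror descent
recursion, using \cite[Lemma~6.1]{NJLS}. Next come estimates of the range, the
bias and the second moment of the truncated noise. Last, the Bernstein--Freedman
inequality \cite{Freedman} is applied to a linear and to a quadratic sum, each
in two regimes of the parameters.

Truncation and clipping have since been studied for accelerated methods
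\cite{GDG}, anytime guarantees \cite{Holland} and noise with infinite variance
\cite{Sadiev}. The usual analysis still splits the error into a bias and a
centered part and applies Freedman's inequality to the latter; recent examples
are \cite{Liu,Suvorikova}. The closest argument to ours that we know is that of
Nguyen, Ene and Nguyen \cite{NEN}. Building on \cite{LNNEN}, they treat the
linear and quadratic sums with a single exponential supermartingale. They keep
the bias--variance decomposition, and they bound the error of a different
algorithm relative to a fixed minimizer rather than the maximized gap.

The proof below has two steps. In the first, we regularize the gap and take its
maximum as a potential, so that one short computation does the work of the first
two stages above. Regularized maxima are familiar from Nesterov's dual averaging
\cite{Nesterov}, and the maximizer plays the part of the auxiliary sequence of
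\cite{NJLS}. The second step gives the main saving. We bound the exponential of
the increment of the potential, \emph{before taking any expectation}, by
\[
1+(\text{a linear form in }\zeta)+2\|\zeta\|_*^2/\lambda^2,
\]
where $\lambda$ is the threshold and $\zeta$ is the \emph{untruncated} noise.
Condition \eqref{oracle} applies directly to this expression, and the last two
stages are no longer needed. The idea of such a majorant comes from Catoni
\cite{Catoni}, who estimates a scalar mean with influence functions $h$ designed
to satisfy $e^{h(t)}\le1+t+t^2/2$; see \cite{WR} for a sequential version. Our
observation is that RSMD, with its hard truncation unchanged, satisfies an
inequality of this kind in any norm, and that the inequality also absorbs the
quadratic error term of mirror descent.

Sections~2 and~3 fix the setting, which is that of \cite{JNNT}. Section~4
describes the algorithm and states the bounds. All proofs are in the Appendix,
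and none of them relies on a result of \cite{JNNT}.

\section{Notation and Definitions}

Let $B$ be the unit ball of $E$. Let $\theta$ be a continuous function on $B$,
strongly convex with modulus~1 for $\|\cdot\|$ and minimal at $0$, with a
selection of subgradients $\theta'$ that is continuous on the set where
$\partial\theta\ne\emptyset$. Put
$\Theta=\max_B\theta-\min_B\theta\ge\frac12$. Fix $x_0\in X$ and $R>0$ with
$X\subset x_0+RB$. The proxy function and its Bregman divergence are
\[
\vartheta(x)=R^2\theta\Big(\frac{x-x_0}{R}\Big),\qquad
V_x(z)=\vartheta(z)-\vartheta(x)-\la\vartheta'(x),z-x\ra .
\]
Strong convexity and the equality $\vartheta'(x_0)=0$ give, for $z\in X$,
\begin{equation}\label{V}
V_x(z)\ge\tfrac12\|z-x\|^2,\qquad V_{x_0}(z)\le R^2\Theta .
\end{equation}
We write $a\vee b=\max\{a,b\}$.

\section{Assumptions}

The functions $\phi$ and $\psi$ are convex and continuous on $X$, and $\phi$ is
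differentiable with
\begin{equation}\label{lip}
\|\nabla\phi(x)-\nabla\phi(x')\|_*\le L\|x-x'\|,\qquad x,x'\in X.
\end{equation}
Set $M=LR$. The oracle $G$ is measurable, satisfies \eqref{oracle}, and is
called with independent copies $\omega_1,\omega_2,\dots$ of $\omega$. We are
also given a point $\bar x\in X$, a vector $\bar g\in E^*$ and a number
$\upsilon\ge0$ such that
\begin{equation}\label{anchor}
\|\bar g-\nabla\phi(\bar x)\|_*\le\upsilon\sigma .
\end{equation}
These assumptions are in force throughout. If $\upsilon=0$, we read
$N/\upsilon^2$ as $+\infty$.

\section{Accuracy Bounds for RSMD}

Given $\beta>0$ and $\lambda>0$, write $G_i=G(x_{i-1},\omega_i)$ and
$a_i=L\|\bar x-x_{i-1}\|+\upsilon\sigma$. The RSMD algorithm with a constant
step computes, for $i=1,\dots,N$,
\begin{align}
y_i&=\begin{cases}
G_i&\text{if }\|G_i-\bar g\|_*\le\lambda+a_i,\\
\bar g&\text{otherwise,}
\end{cases}\label{trunc}\\
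x_i&=\argmin_{z\in X}\big\{\la y_i,z\ra+\psi(z)+\beta V_{x_{i-1}}(z)\big\},
\label{md}
\end{align}
and returns $\wh x_N=N^{-1}\sum_{i=1}^Nx_i$. Let
$\xi_i=y_i-\nabla\phi(x_{i-1})$ and
\[
\ell_i(z)=\la\nabla\phi(x_{i-1}),x_i-z\ra+\psi(x_i)-\psi(z)
+\tfrac\beta2V_{x_{i-1}}(x_i).
\]
The gap studied in \cite{JNNT} is
$\varepsilon(x^N,z)=\beta^{-1}\sum_{i=1}^N\ell_i(z)$, where
$x^N=(x_0,\dots,x_N)$. We control it through the potential
\begin{equation}\label{pot}
W_k=\max_{z\in X}H_k(z),\qquad
H_k(z)=\sum_{i=1}^k\ell_i(z)+\beta V_{x_k}(z)-2\beta V_{x_0}(z).
\end{equation}
Note that $W_0=0$. Because of the coefficient~2, the function $-H_k$ equals
$k\psi+\beta\vartheta$ plus an affine function. Hence $H_k$ has a unique
maximizer $z_k\in X$, which is determined by $x_0,\dots,x_k$.

The first proposition is deterministic.

\begin{proposition}\label{p1}
Let $\beta\ge2L$, and let $x_i$ follow \eqref{md} with arbitrary vectors $y_i$.
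Then
\begin{equation}\label{gap}
N[F(\wh x_N)-F_*]\le\beta\sup_{z\in X}\varepsilon(x^N,z)
\le2\beta R^2\Theta+W_N,
\end{equation}
and, for $k=1,\dots,N$,
\begin{equation}\label{incr}
W_k-W_{k-1}\le q_k:=\la\xi_k,z_{k-1}-x_{k-1}\ra+\frac3{2\beta}\|\xi_k\|_*^2 .
\end{equation}
\end{proposition}

The second one holds the whole probabilistic content of the proof.

\begin{proposition}\label{p2}
Let $x_i$ follow \eqref{trunc}--\eqref{md} with $\beta\ge2L$ and
$\lambda\ge M+\upsilon\sigma$, and put $b=10R\lambda+40\lambda^2/\beta$. Then,
for every $\tau>0$, with probability at least $1-e^{-\tau}$,
\begin{equation}\label{tail}
W_N\le b\,\big(\tau+2N\sigma^2/\lambda^2\big).
\end{equation}
\end{proposition}

Substituting a value of $\lambda$ yields the main theorem.

\begin{theorem}\label{t1}
Let $\beta\ge2L$, $0<\tau\le N/\upsilon^2$ and
$\lambda=\max\{\sigma\sqrt{N/\tau},M\}+\upsilon\sigma$. With probability at
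least $1-e^{-\tau}$, the RSMD algorithm satisfies
\begin{align}
F(\wh x_N)-F_*&\le\frac\beta N\sup_{z\in X}\varepsilon(x^N,z)\notag\\
&\le\frac1N\Big(2\beta R^2\Theta+60R\max\{\sigma\sqrt{N\tau},M\tau\}\notag\\
&\hspace{7em}+480\beta^{-1}\max\{N\sigma^2,M^2\tau\}\Big).\label{main}
\end{align}
For the choice
\begin{equation}\label{beta}
\beta=\max\Big\{2L,\frac{\sigma\sqrt N}{R\sqrt\Theta}\Big\},
\end{equation}
the right-hand side of \eqref{main} is at most
\begin{equation}\label{rate}
544\max\bigg\{\frac{LR^2[\tau\vee\Theta]}N,\;
\sigma R\sqrt{\frac{\tau\vee\Theta}N}\bigg\}.
\end{equation}
\end{theorem}

This is \cite[Theorem~1]{JNNT}, with the same algorithm and the same tuning. The
failure probability is $e^{-\tau}$ in place of $2e^{-\tau}$, and $\tau\ge1$ is
not required. The statement in \cite{JNNT} leaves the numerical constants
unspecified. Ours are chosen for ease of checking and are larger than those in
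the appendix of that paper.

The bound for a threshold that does not depend on $\tau$,
\cite[Theorem~2]{JNNT}, was originally obtained from a separate concentration
estimate. Here it is a second substitution in \eqref{tail}. The original
statement, with probability $1-2e^{-\tau}$, is vacuous for $\tau<\ln2$, so we
leave out that range.

\begin{theorem}\label{t2}
Let $\beta\ge2L$, $N\ge\upsilon^2$, $\Lambda=\max\{\sigma\sqrt N,M\}$ and
$\lambda=\Lambda+\upsilon\sigma$. For every $\tau\ge\ln2$, with probability at
least $1-e^{-\tau}$,
\[
F(\wh x_N)-F_*\le\frac\beta N\sup_{z\in X}\varepsilon(x^N,z)
\le\frac{2\beta R^2\Theta+80\tau R\Lambda+640\tau\Lambda^2/\beta}N .
\]
For the choice \eqref{beta}, the right-hand side is at most a numerical constant
times $\max\{LR^2[\tau\vee\Theta]/N,\ \tau\sigma R\sqrt{\Theta/N}\}$.
\end{theorem}

\section{Conclusion}

The confidence bounds for RSMD rest on two deterministic facts about truncation:
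noise of norm at most $\lambda$ is left unchanged, and the resulting error never
exceeds $5\lambda$. Any rule with these properties gives the same bounds. One
example is radial clipping of $G_i$ to the ball of radius $\lambda+a_i$ around
$\bar g$. The moment condition enters in one line only. Moreover, both cases in
the proof of the key inequality \eqref{key} allow $t^2$ to be replaced by $t^p$
for $1<p\le2$. So if the noise only has a $p$-th moment bounded by $\sigma^p$,
Proposition~\ref{p2} holds with $(\sigma/\lambda)^p$ in place of
$\sigma^2/\lambda^2$. We have not revisited the computable accuracy estimates or
the restart scheme of \cite[Sections~5 and~6]{JNNT}.

\bigskip
\begin{flushright}{\em APPENDIX}\end{flushright}

\noindent\textbf{A.1.~Preliminary remarks.}
We need the classical three-point inequality (cf.\ \cite{CT}) and include its
proof for completeness.

\begin{lemma}\label{three}
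Let $f$ be convex and continuous on $X$, and let $u$ minimize
$h=f+\beta\vartheta$ over $X$. Then $h(z)\ge h(u)+\beta V_u(z)$ for all
$z\in X$.
\end{lemma}

\noindent\textbf{Proof.}
Put $u_s=u+s(z-u)$ for $0<s\le1$. Convexity of $f$, minimality of $u$ and
convexity of $\vartheta$ give, in this order,
\[
s[f(u)-f(z)]\le f(u)-f(u_s)\le\beta[\vartheta(u_s)-\vartheta(u)]
\le\beta s\la\vartheta'(u_s),z-u\ra .
\]
Dividing by $s$ and letting $s\to0$, we get
$f(u)-f(z)\le\beta\la\vartheta'(u),z-u\ra$, which is the
claim.\footnote{This remains valid when $\partial\theta$ is empty at some
boundary points of $B$. The first two inequalities with $z=x_0$ show that the
derivative of $\vartheta$ at $u$ towards an interior point of its domain is not
$-\infty$. This implies $\partial\vartheta(u)\ne\emptyset$
\cite[Theorem~23.3]{Rock}, so $V_u$ is defined. The points $u_s$ are interior
when $\|z-x_0\|<R$, and the claim extends from such $z$ to all of $X$ by
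continuity.}\eop

\noindent\textbf{A.2.~Proof of Proposition~\ref{p1}.}
By \eqref{lip} and convexity of $\phi$,
\[
\phi(x_i)-\phi(z)\le\la\nabla\phi(x_{i-1}),x_i-z\ra
+\tfrac L2\|x_i-x_{i-1}\|^2 .
\]
With \eqref{V} and $\beta\ge2L$, this gives $F(x_i)-F(z)\le\ell_i(z)$. Summing
over $i$ and using convexity of $F$ proves the first inequality in \eqref{gap}.
The second is immediate from \eqref{pot} and \eqref{V}.

To prove \eqref{incr}, apply Lemma~\ref{three} to the step \eqref{md}:
\[
\la y_k,x_k-z\ra+\psi(x_k)-\psi(z)
\le\beta\big[V_{x_{k-1}}(z)-V_{x_k}(z)-V_{x_{k-1}}(x_k)\big].
\]
Since $y_k=\nabla\phi(x_{k-1})+\xi_k$, this is the same as
\[
H_k(z)\le H_{k-1}(z)+\la\xi_k,z-x_k\ra-\tfrac\beta2V_{x_{k-1}}(x_k).
\]
The lemma applied to $-H_{k-1}$ gives
$H_{k-1}(z)\le W_{k-1}-\beta V_{z_{k-1}}(z)$. Therefore, by \eqref{V},
\begin{align*}
H_k(z)-W_{k-1}\le\la\xi_k,z_{k-1}-x_{k-1}\ra
&+\Big[\la\xi_k,z-z_{k-1}\ra-\tfrac\beta2\|z-z_{k-1}\|^2\Big]\\
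&+\Big[\la\xi_k,x_{k-1}-x_k\ra-\tfrac\beta4\|x_{k-1}-x_k\|^2\Big].
\end{align*}
The two brackets are at most $\|\xi_k\|_*^2/(2\beta)$ and
$\|\xi_k\|_*^2/\beta$, respectively. Taking $z=z_k$ gives \eqref{incr}.\eop

\noindent\textbf{A.3.~Proof of Proposition~\ref{p2}.}
Fix $k$. Let $\zeta=G_k-\nabla\phi(x_{k-1})$ be the untruncated noise, and put
$t=\|\zeta\|_*/\lambda$ and $u=z_{k-1}-x_{k-1}$. Note that $\|u\|\le2R$.

\textbf{1$^o$.} By \eqref{lip} and \eqref{anchor},
$\|\bar g-\nabla\phi(x_{k-1})\|_*\le a_k\le2M+\upsilon\sigma\le2\lambda$. The
rule \eqref{trunc} always gives $\|y_k-\bar g\|_*\le\lambda+a_k$, and it keeps
$G_k$ when $\|\zeta\|_*\le\lambda$. Thus
\[
\|\xi_k\|_*\le\lambda+2a_k\le5\lambda,\qquad\text{and}\qquad
\xi_k=\zeta\ \text{ if }t\le1 .
\]
By the choice of $b$, it follows that
\begin{equation}\label{range}
\frac{|q_k|}b\le\frac{\|\xi_k\|_*}b\Big(2R+\frac{15\lambda}{2\beta}\Big)
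\le\frac{\|\xi_k\|_*}{5\lambda}\le1 .
\end{equation}

\textbf{2$^o$.} We claim that, for every realization,
\begin{equation}\label{key}
e^{q_k/b}\le1+\frac{\la\zeta,u\ra}b+2t^2 .
\end{equation}
If $t\le1$, then $\xi_k=\zeta$. Hence $q_k/b\le\la\zeta,u\ra/b+t^2$, because
$b\ge3\lambda^2/(2\beta)$, and $(q_k/b)^2\le t^2$ by \eqref{range}. Now
\eqref{key} follows from $e^s\le1+s+s^2$ for $|s|\le1$. If $t>1$, the left-hand
side of \eqref{key} is at most $e$ by \eqref{range}. Since
$|\la\zeta,u\ra|/b\le2R\lambda t/b\le t/5$, the right-hand side is at least
$1-t/5+2t>2.8>e$.

\textbf{3$^o$.} Condition on $\omega_1,\dots,\omega_{k-1}$, which fixes
$x_{k-1}$, $u$ and $W_{k-1}$. By \eqref{oracle}, the right-hand side of
\eqref{key} has conditional mean at most $1+2\sigma^2/\lambda^2$. So
\eqref{incr} gives
\[
\bE\{e^{W_k/b}\}\le e^{2\sigma^2/\lambda^2}\,\bE\{e^{W_{k-1}/b}\}.
\]
As $W_0=0$, we obtain $\bE\{e^{W_N/b}\}\le e^{2N\sigma^2/\lambda^2}$, and
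Markov's inequality yields \eqref{tail}.\eop

\noindent\textbf{A.4.~Proof of Theorem~\ref{t1}.}
Put $\Lambda=\max\{\sigma\sqrt{N/\tau},M\}$. The condition
$\tau\le N/\upsilon^2$ gives $\upsilon\sigma\le\Lambda$, so
$\Lambda\le\lambda\le2\Lambda$ and $N\sigma^2/\lambda^2\le\tau$. On the event
\eqref{tail},
\[
W_N\le3\tau b\le60\tau R\Lambda+480\tau\Lambda^2/\beta,
\]
and \eqref{main} follows from \eqref{gap}. Under \eqref{beta},
\begin{equation}\label{terms}
\begin{aligned}
\beta R^2\Theta&=\max\{2LR^2\Theta,\ \sigma R\sqrt{N\Theta}\},\\
\tau R\Lambda&=\max\{LR^2\tau,\ \sigma R\sqrt{N\tau}\},\\
\tau\Lambda^2/\beta&\le\max\{LR^2\tau/2,\ \sigma R\sqrt{N\Theta}\}.
\end{aligned}
\end{equation}
This gives \eqref{rate}, with $544=4+60+480$.\eop

\noindent\textbf{A.5.~Proof of Theorem~\ref{t2}.}
Now $\lambda\le2\Lambda$ and $N\sigma^2/\lambda^2\le1$. On the event
\eqref{tail},
\[
W_N\le(\tau+2)b\le4\tau b\le80\tau R\Lambda+640\tau\Lambda^2/\beta,
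\]
and \eqref{gap} gives the first assertion. For the second, bound
$\beta R^2\Theta$, $R\Lambda$ and $\Lambda^2/\beta$ by \eqref{terms} taken at
$\tau=1$, and use $\Theta\ge\frac12$ and $\tau\ge\ln2$.\eop

\end{document}
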